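\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper,margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{informaltheorem}{Theorem}

\title{Monotonicity of symmetric polynomials and a short proof of Hunter's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05, 26D15; Secondary 60E15.}

\begin{document}

\begin{abstract}
We give a short proof of Hunter's conjecture, first established by Brazitikos and Pandis: for even $n$, the half-plus/half-minus vector minimizes the complete homogeneous symmetric polynomial $h_{2k}$ on the unit sphere of $\R^n$, uniquely up to permutation when $k\ge2$. The proof is one induction on the degree and uses only the generating function and Lagrange multipliers. It identifies the minimizer directly, by means of the coordinatewise monotonicity of $h_{2k-1}$, so the sharp bound and its equality case are obtained together.
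\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The complete homogeneous symmetric (CHS) polynomial of degree $d$ is the sum of all monomials of that degree,
\[
h_d(x_1,\dots,x_n)=\sum_{1\le i_1\le\cdots\le i_d\le n}x_{i_1}\cdots x_{i_d},
\qquad h_0=1.
\]
In degree two, its minimum on a Euclidean sphere can be read off from
\begin{equation}\label{eq:h2}
2h_2(x)=\|x\|_2^2+(x_1+\cdots+x_n)^2.
\end{equation}
Hunter \cite{Hunter} showed that $h_{2k}\ge 1/(2^kk!)$ on the unit sphere for every $k\ge1$. For even $n$, he conjectured that the true minimum is the value at the half-plus/half-minus vector
\[
\tilde a=\frac{u}{\sqrt n},\qquad\text{where}\quad
u=(\underbrace{1,\dots,1}_{n/2},\underbrace{-1,\dots,-1}_{n/2}).
\]

Hunter's bound was refined by Baston \cite{Baston}. Later, Tao \cite{Tao} proved that $h_{2k}$ is Schur-convex, and Garcia and Vol\v{c}i\v{c} \cite{GV} found a noncommutative version of Hunter's theorem; see \cite{BCG} for a survey of the subject. The conjecture was settled by Brazitikos and Pandis \cite[Theorem~3.2]{BP}, and theirs is the only earlier proof that we know of. Subsequently, Brazitikos, Tang and Tkocz \cite{BTT} viewed $(2k)!\,h_{2k}$ as a moment of a weighted sum of exponential random variables and extended Hunter's dimension-free bound to all real exponents $p\ge2$.

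\subsection{Main contribution}

We give a simpler proof of the theorem of Brazitikos and Pandis.

\begin{informaltheorem}[Unit-sphere version of Theorem~\ref{thm:main}]
If $n$ is even and $k\ge1$, then every unit vector $a\in\R^n$ satisfies
\[
h_{2k}(a)\ge h_{2k}(\tilde a)=\frac{(n/2+k-1)!}{k!\,(n/2-1)!\,n^k}.
\]
For $k\ge2$, the minimizers are exactly the permutations of $\tilde a$. For $k=1$, they are exactly the unit vectors with coordinate sum zero.
\end{informaltheorem}

Uniqueness is stated in \cite{BP} for all $k\ge1$, but \eqref{eq:h2} shows that $k=1$ has to be excepted when $n\ge4$.

The proof in \cite{BP} has four parts. The coordinates of an extremizer are first shown to take at most three values. The quartic case is then solved separately, by a case analysis of discriminants, which also covers odd $n$. In higher degrees, the extremizers whose largest value fills at least half of the vector are treated through the expansion of $h_{2k}$ in power sums and the power-mean inequality. The other extremizers are treated by induction.

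We keep the inductive mechanism and need none of the first three parts. That mechanism rests on two earlier ideas. The Lagrange equations lead from degree $2k$ in $n$ variables to degree $2k-2$ in $n+2$ variables; this is due to Hunter \cite{Hunter}. This passage preserves the conjectured constant if two unequal coordinates are large enough, which can be decided by counting the occurrences of the largest one; this is due to Brazitikos and Pandis, and Lemma~\ref{lem:count} is a form of their count for arbitrary vectors.

The new step is a coordinatewise comparison in the odd degree $2k-1$. The count shows that, up to sign and order, \emph{every} minimizer $x$ dominates $\|x\|_\infty u$. The inductive hypothesis also shows that $h_{2k-1}$ is strictly increasing in each variable. A single Lagrange equation then forces $x=\|x\|_\infty u$.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} derives the identities that we need from the generating function. Section~\ref{sec:proof} contains the proof, followed by a remark on odd $n$. No result from the references is assumed.

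\section{Preliminaries}\label{sec:prelim}

We write $(x,s)$ and $(x,s,t)$ for the vector $x$ with one or two coordinates appended. Multiplying geometric series gives the formal identity
\begin{equation}\label{eq:gf}
\sum_{d\ge0}h_d(x)z^d=\prod_{i=1}^n\frac1{1-x_iz}.
\end{equation}

\begin{lemma}[Hunter \cite{Hunter}]\label{lem:identities}
For $d\ge1$, $x\in\R^n$ and $s,t\in\R$,
\[
h_d(x,s)-h_d(x,t)=(s-t)\,h_{d-1}(x,s,t)
\qquad\text{and}\qquad
\frac{\partial h_d}{\partial x_i}(x)=h_{d-1}(x,x_i).
\]
\end{lemma}

\begin{proof}
For the first identity, multiply \eqref{eq:gf} by
$\frac1{1-sz}-\frac1{1-tz}=\frac{(s-t)z}{(1-sz)(1-tz)}$.
For the second, note that differentiating \eqref{eq:gf} in $x_i$ multiplies it by $z/(1-x_iz)$.
\end{proof}

When $n=2m$, the generating functions of $u$ and $(u,1)$ are $(1-z^2)^{-m}$ and $(1+z)(1-z^2)^{-m-1}$, respectively. Hence, for $k\ge1$,
\begin{equation}\label{eq:values}
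h_{2k}(u)=\binom{m+k-1}{k},
\qquad
h_{2k-1}(u,1)=\binom{m+k-1}{k-1}=\frac{2k}{n}\,h_{2k}(u).
\end{equation}

\section{A Short Proof of Hunter's Conjecture}\label{sec:proof}

We state the result in homogeneous form, which is the form used in the induction.

\begin{theorem}\label{thm:main}
Let $m,k\ge1$ be integers and let $n=2m$. Then, for every $x\in\R^n$,
\begin{equation}\label{eq:main}
h_{2k}(x)\ge\binom{m+k-1}{k}\left(\frac{\|x\|_2^2}{n}\right)^{k}.
\end{equation}
For $k\ge2$, equality holds exactly for the multiples of permutations of $u$. For $k=1$, it holds exactly when $x_1+\cdots+x_n=0$.
\end{theorem}

We first isolate the counting step.

\begin{lemma}\label{lem:count}
Let $x\in\R^n$ satisfy $\|x\|_2^2=n$, so that $M:=\|x\|_\infty\ge1$. If $x_i^2+x_j^2\le2$ whenever $x_i\ne x_j$, then one of the values $M,-M$ is taken by at least $n/2$ coordinates.
\end{lemma}

\begin{proof}
If $M=1$, all coordinates are $\pm1$ and the claim is clear. If $M>1$, fix a coordinate of modulus $M$ and let $\gamma$ be the number of coordinates equal to it. The others satisfy $x_i^2-1\le-(M^2-1)$. Therefore $0=\sum_i(x_i^2-1)\le(2\gamma-n)(M^2-1)$, which gives $\gamma\ge n/2$.
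\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $k$, for all even $n$ at once. The case $k=1$ is \eqref{eq:h2}. Let $k\ge2$ and put $\mu=\binom{m+k-1}{k-1}$. By Lemma~\ref{lem:identities} and the inductive hypothesis in $n+2$ variables, for all $y\in\R^n$ and $s\ne t$,
\begin{equation}\label{eq:slope}
\frac{h_{2k-1}(y,s)-h_{2k-1}(y,t)}{s-t}
=h_{2k-2}(y,s,t)
\ge\mu\left(\frac{\|y\|_2^2+s^2+t^2}{n+2}\right)^{k-1}>0.
\end{equation}
In particular, by symmetry, $h_{2k-1}$ is strictly increasing in each variable on $\R^{n+1}$.

Let $x$ be any minimizer of $h_{2k}$ on the compact sphere $\|x\|_2^2=n$. By homogeneity and \eqref{eq:values}, it is enough to show that $x$ is a permutation of $u$. By Lemma~\ref{lem:identities}, the Lagrange equations read
\begin{equation}\label{eq:lagrange}
h_{2k-1}(x,x_i)=\lambda x_i,\qquad i=1,\dots,n,
\end{equation}
for some $\lambda\in\R$. Euler's identity, minimality and \eqref{eq:values} give
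\[
n\lambda=2k\,h_{2k}(x)\le2k\,h_{2k}(u)=n\mu.
\]

If $x_i\ne x_j$, apply \eqref{eq:slope} with $(y,s,t)=(x,x_i,x_j)$. Its left-hand side is $\lambda\le\mu$ by \eqref{eq:lagrange}, and since $k\ge2$ we obtain $x_i^2+x_j^2\le2$. Thus Lemma~\ref{lem:count} applies. We are free to permute the coordinates and to replace $x$ by $-x$, because $-u$ is a permutation of $u$. So we may assume that
\[
x_1=\cdots=x_m=M,\qquad M=\|x\|_\infty\ge1.
\]
The remaining coordinates are at least $-M$, so $x\ge Mu$ coordinatewise. Now \eqref{eq:lagrange} for $i=1$, the monotonicity of $h_{2k-1}$ and \eqref{eq:values} yield
\[
\mu M\ \ge\ \lambda M\ =\ h_{2k-1}(x,M)\ \ge\ h_{2k-1}(Mu,M)\ =\ \mu M^{2k-1}\ \ge\ \mu M.
\]
Equality must hold throughout. Since the monotonicity is strict, $x=Mu$, and comparing norms gives $x=u$.
\end{proof}

\begin{remark}
Inequality \eqref{eq:main} also holds for odd $n$, with $m=n/2$ and generalized binomial coefficients, and it is then strict for $k\ge2$ and $x\ne0$. The case $k=1$ is again \eqref{eq:h2}, and for $k\ge2$ the inductive hypothesis again gives \eqref{eq:slope}. Suppose that a minimizer on the sphere $\|x\|_2^2=n$ had $h_{2k}(x)\le\binom{m+k-1}{k}$. Then $\lambda\le\mu$, and as above Lemma~\ref{lem:count} lets us assume that the first $(n+1)/2$ coordinates equal $M$. Hence $(x,-M)$ dominates $Mu'$, where $u'$ is the vector $u$ in dimension $n+1$. The generating function of $u'$ is even, so $h_{2k-1}(x,-M)\ge h_{2k-1}(Mu')=0$. By \eqref{eq:lagrange} and \eqref{eq:slope},
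\[
\mu M\ge\lambda M\ge h_{2k-1}(x,M)-h_{2k-1}(x,-M)\ge2\mu M,
\]
which is impossible.
\end{remark}

\end{document}
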